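\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2cm, bottom=2cm, left=2cm, right=2cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\res}{res}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defu}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\newtheorem*{notation*}{Notation and conventions}

\begin{document}

\title{$\Theta$-Hilbertianity does not imply strong $\Theta$-Hilbertianity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jarden asked whether a $p$-Hilbertian field with pro-$p$ absolute Galois group must be strongly $p$-Hilbertian, and Fried and Haran proved that this is so for PRC fields. We show that in general the answer is negative: for every prime $p$, every global field has an algebraic extension that is a counterexample. The same holds for $\Theta$-Hilbertianity, for a large class of Sylowian maps $\Theta$. In the other direction, we extend the theorem of Fried and Haran to all fields that satisfy a local-global principle with respect to a bounded family of real closed and Henselian fields, in particular to P$p$C fields. We also show that the additional hypothesis in their theorem is superfluous for the standard Sylowian maps, but cannot be omitted in general.
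\end{abstract}

\section{Introduction}

Let $K$ be a field and let $F/K(t)$ be a finite Galois extension with group $G$. Almost every $a\in K$ is unramified in $F$ and determines, up to conjugation, a decomposition group in $G$. The field $K$ is Hilbertian if, for every such $F$, the decomposition group is all of $G$ for infinitely many $a$. The basic examples are the global fields.

One obtains weaker properties by imposing a condition of this kind only on some extensions of $K(t)$, and one then wants to know whether they are strictly weaker. This is known, for instance, for
\begin{itemize}
\item RG-Hilbertianity, by Fried and V\"olklein \cite{FV} (see also D\`ebes and Haran \cite{DH}),
\item $0$-Hilbertianity, by Corvaja and Zannier \cite{CZ1}, and
\item $g$-Hilbertianity, by Fried and Jarden \cite{FJS}.
\end{itemize}

We are concerned with two variants due to Jarden \cite{Jar}. A field is \textbf{$p$-Hilbertian} if it satisfies the above condition whenever $G$ is a $p$-group. It is \textbf{strongly $p$-Hilbertian} if, for arbitrary $G$, the decomposition group contains a $p$-Sylow subgroup of $G$ for infinitely many $a$. Jarden asked whether the first property implies the second when $\Gal(K)$ is a pro-$p$ group.

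S.~Fried and Haran \cite{FH1} replaced the $p$-Sylow subgroups of $G$ by the conjugacy class $\Theta(G)$ given by an arbitrary \textbf{Sylowian map} $\Theta$, and the $p$-groups by the corresponding class $\C(\Theta)$. This yields \textbf{$\Theta$-Hilbertianity} and \textbf{strong $\Theta$-Hilbertianity}. Besides the Sylow maps, the standard examples are the maps $\Theta_\M$ that send $G$ to the kernel of its maximal pro-$\M$ quotient, where $\M$ is a Melnikov formation. In \cite{FH2} they prove that a $\Theta$-Hilbertian field $K$ with $\Gal(K)$ pro-$\C(\Theta)$ is strongly $\Theta$-Hilbertian if $K$ is PAC, and also if $K$ is PRC and the fixed fields of the members of $\Theta(\Gal(K(t)))$ are totally real over $K$. This answers Jarden's question for PRC fields. They leave the general case open, and we know of no later progress on it.

We answer Jarden's question in the negative, for every $p$ and in every characteristic. The counterexample can be taken algebraic over any given global field, with a free pro-$p$ absolute Galois group (Corollary~\ref{cor:jarden}). The construction applies to many other Sylowian maps (Theorem~\ref{thm:main}), among them $\Theta_\M$ for every nontrivial $\M$ that does not contain all solvable groups. We do not settle the case in which $\M$ contains all solvable groups. There, a counterexample algebraic over $\Q$ would show that the maximal pro-solvable extension of $\Q$ is not PAC (Remark~\ref{rem:solv}).

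The idea is as follows. A nonconstant cyclic cover of the line has branch points, and it has specializations that ramify outside any given finite set of primes. So $p$-Hilbertianity can be achieved with ramified extensions alone. Strong $p$-Hilbertianity also involves \'etale covers of curves of positive genus, and by the Chevalley--Weil theorem their specializations are unramified outside a fixed finite set. We construct a field that has many extensions of the first kind and none of the second. The use of the Chevalley--Weil theorem as an obstruction to the Hilbert property of varieties over number fields is due to Corvaja and Zannier \cite{CZ2}.

We also strengthen the positive results of \cite{FH2}. For fields that are pseudo closed with respect to a \textbf{bounded} family of real closed and Henselian fields, Theorem~\ref{thm:positive} gives a necessary and sufficient condition for $\Theta$-Hilbertianity to imply strong $\Theta$-Hilbertianity. These fields include the PAC, PRC and P$p$C fields, and the condition always holds for the Sylow maps and for all the maps $\Theta_\M$. Boundedness cannot be omitted, because our counterexamples are pseudo closed with respect to the family of all their Henselizations. For general $\Theta$ the condition cannot be omitted either, even for PRC fields (Theorem~\ref{thm:prc}).

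\bigskip

Section~\ref{sec:prelim} collects the definitions and the tools on specializations. The theorems are proved in Section~\ref{sec:main}.

\begin{notation*}
We write $K_s$ for the separable closure of $K$ and $\Gal(K)$ for $\Gal(K_s/K)$. Subgroups of profinite groups are closed and homomorphisms are continuous. The largest normal $p$-subgroup of a finite group $G$ is $O_p(G)$. Varieties and curves are smooth and geometrically integral, unless they are given by an explicit equation. A \textbf{prime} of a global field is a nonarchimedean place. ``Almost all'' means all but finitely many.
\end{notation*}

\section{Preliminaries}\label{sec:prelim}

\subsection{Sylowian maps}

\begin{defu}[{\cite[Definitions 2.1 and 2.3]{FH2}}]\label{def:sylowian}
A \textbf{Sylowian map} $\Theta$ attaches to each profinite group $G$ a conjugacy class $\Theta(G)$ of subgroups of $G$ in such a way that
\begin{enumerate}
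\item[(a)] $\varphi(\Theta(G))=\Theta(H)$ for every epimorphism $\varphi\colon G\to H$, and
\item[(b)] $\Theta(B)=\{B\}$ for every $B\in\Theta(G)$.
\end{enumerate}
The class of finite groups $G$ with $\Theta(G)=\{G\}$ is denoted by $\C(\Theta)$.
\end{defu}

By (a), the class $\C(\Theta)$ is closed under quotients, and each $B\in\Theta(G)$ maps onto every quotient of $G$ that lies in $\C(\Theta)$. We introduce three further properties.

\begin{defu}
Let $\Theta$ be a Sylowian map and let $p$ be a prime number.
\begin{enumerate}
\item[(a)] $\Theta$ is \textbf{proper} if some finite group is not in $\C(\Theta)$.
\item[(b)] $\Theta$ is \textbf{$p$-large} if every finite group $G$ has subgroups $B\in\Theta(G)$ and $D\in\C(\Theta)$ with $O_p(G)\le B\le D$ and $p\nmid(G:D)$.
\item[(c)] $\Theta$ is \textbf{absorbing} if for every finite group $G$ and every subgroup $D_0\in\C(\Theta)$ of $G$ there is a subgroup $D\in\C(\Theta)$ of $G$ that contains both $D_0$ and a member of $\Theta(G)$.
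\end{enumerate}
\end{defu}

\begin{ex}\label{ex:maps}
(a) Let $\Theta_p(G)$ be the class of $p$-Sylow subgroups of $G$. Then $\C(\Theta_p)$ is the class of $p$-groups. By Sylow's theorems, $\Theta_p$ is proper, $p$-large and absorbing.

(b) Let $\M$ be a Melnikov formation, that is, a nonempty class of finite groups that is closed under normal subgroups, quotients and extensions. Let $G/G^\M$ be the maximal pro-$\M$ quotient of $G$. An epimorphism $G\to H$ maps $G^\M$ onto $H^\M$, and $(G^\M)^\M=G^\M$ (\cite[Lemma 3.4.1]{RZ}). Thus $\Theta_\M(G)=\{G^\M\}$ is Sylowian, and $\C(\Theta_\M)$ consists of the finite groups with no nontrivial quotient in $\M$. This map is proper if $\M$ contains a nontrivial group. We have
\begin{equation}\label{eq:residual}
G^\M\le D\le G\quad\Longrightarrow\quad G^\M\le D^\M,
\end{equation}
because the image of $G^\M$ in $D/D^\M$ is normal, hence pro-$\M$, hence trivial.

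Let $G$ be finite, let $D_0\in\C(\Theta_\M)$ be a subgroup and put $D=G^\M D_0$. By \eqref{eq:residual}, $D/D^\M$ is a quotient of $D_0$, so it is trivial. Hence $\Theta_\M$ is absorbing. If $\Z/p\Z\notin\M$, then we may take for $D_0$ a $p$-Sylow subgroup of $G$. Moreover, $G/G^\M$ then has no nontrivial normal $p$-subgroup, so $O_p(G)\le G^\M$. Hence in this case $\Theta_\M$ is $p$-large.
\end{ex}

\subsection{Specializations and field crossing}

Let $U$ be a variety over $K$ and let $F/K(U)$ be a finite Galois extension, \'etale over $U$, with group $G$. Let $L$ be the \textbf{constant field} of $F$, that is, the algebraic closure of $K$ in $F$, and put $N=\Gal(F/L(U))$. In terms of the exact sequence
\[
1\to\pi_1(U_{K_s})\to\pi_1(U)\to\Gal(K)\to1,
\]
$F$ is given by an epimorphism $\Phi\colon\pi_1(U)\to G$ that maps $\pi_1(U_{K_s})$ onto $N$. A point $x\in U(K)$ gives a section $s_x$ of the sequence, and hence a homomorphism
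\[
\gamma_x=\Phi\circ s_x\colon\Gal(K)\to G,
\]
the \textbf{specialization} of $F$ at $x$. It is unique up to conjugation by $N$ and satisfies $\res_{F/L}\circ\gamma_x=\res_{K_s/L}$. Its image is a decomposition group above $x$, and the fixed field of its kernel is the residue field $F_x$. For a field $K\subseteq K'\subseteq K_s$ and homomorphisms $\gamma,\gamma'\colon\Gal(K)\to G$ we write $\gamma\sim_{K'}\gamma'$ if their restrictions to $\Gal(K')$ are conjugate by an element of $N$.

For an extension of $K(t)$ we take $U$ to be the complement of the branch points in the affine line, and we call the elements of $U(K)$ \textbf{unramified}. The notation $\gamma_a$ always implies that $a$ is unramified.

\begin{defu}
A field $K$ is \textbf{$\Theta$-Hilbertian} if for every finite Galois extension $F/K(t)$ with group in $\C(\Theta)$ there are infinitely many $a\in K$ such that $\gamma_a$ is surjective. It is \textbf{strongly $\Theta$-Hilbertian} if for every finite Galois extension $F/K(t)$ there are infinitely many $a\in K$ such that the image of $\gamma_a$ contains a member of $\Theta(\Gal(F/K(t)))$. For $\Theta=\Theta_p$ we say \textbf{(strongly) $p$-Hilbertian}.
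\end{defu}

By \cite[Lemma 2.5]{FH2}, this agrees with the definition by residue degrees in \cite[Definition 2.6]{FH2}. The next lemma is the classical field crossing argument (\cite[Section 24.1]{FJ}), in the form known as the twisting lemma (cf.\ \cite{De}).

\begin{lem}\label{lem:twist}
Let $U,F,G,L$ be as above and let $\gamma\colon\Gal(K)\to G$ be a homomorphism with $\res_{F/L}\circ\gamma=\res_{K_s/L}$. There are a $K$-variety $U^\gamma$ and a finite \'etale morphism $U^\gamma\to U$ with the following property: for $K\subseteq K'\subseteq K_s$, a point $x\in U(K)$ lifts to $U^\gamma(K')$ if and only if $\gamma_x\sim_{K'}\gamma$.
\end{lem}

\begin{proof}
Let $\sigma\in\pi_1(U)$, with image $\bar\sigma$ in $\Gal(K)$, act on the set $N$ by $n\mapsto\Phi(\sigma)n\gamma(\bar\sigma)^{-1}$. Let $U^\gamma\to U$ be the corresponding cover. It is geometrically connected, since $\pi_1(U_{K_s})$ acts transitively. The $K'$-points above $x$ are the fixed points of $s_x(\Gal(K'))$, that is, the $n\in N$ with $\gamma_x(\tau)n=n\gamma(\tau)$ for all $\tau\in\Gal(K')$.
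\end{proof}

A field $K$ is \textbf{ample} if every curve over $K$ with a rational point has infinitely many. We use Pop's theorem on split embedding problems \cite[Main Theorem A]{Pop} in the refined form proved by Haran and Jarden \cite{HJ} (see also \cite{MB2}).

\begin{prop}\label{prop:split}
Let $K$ be an ample field, let $M/K$ be a finite Galois extension, and let $A=\Gal(M/K)$ act on a finite group $N$. Then there is a Galois extension $F/K(t)$ with constant field $M$ and group $N\rtimes A$ such that $\res_{F/M}$ is the projection on $A$, and the subgroup $A$ is a decomposition group above some unramified $a\in K$.
\end{prop}

\begin{cor}\label{cor:lift}
Let $K$ be an ample field, let $\alpha\colon G\to\Gal(L/K)$ be an epimorphism of finite groups, and let $\gamma\colon\Gal(K)\to G$ be a homomorphism with $\alpha\circ\gamma=\res_{K_s/L}$. Then there is a Galois extension $F/K(t)$ with constant field $L$ and group $G$ such that $\res_{F/L}=\alpha$ and $\gamma_a\sim_K\gamma$ for some $a\in K$.
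\end{cor}

\begin{proof}
Let $M$ be the fixed field of $\ker(\gamma)$. Identify $A=\Gal(M/K)$ with the image of $\gamma$ and let it act on $N=\ker(\alpha)$ by conjugation. Proposition~\ref{prop:split} gives an extension with group $N\rtimes A$ whose specialization at some $a$ is $\sigma\mapsto(1,\gamma(\sigma))$. Multiplication is an epimorphism $N\rtimes A\to G$ that is the identity on $N$ and is compatible with the maps to $\Gal(L/K)$. Let $F$ be the fixed field of its kernel.
\end{proof}

\subsection{Bounded families of localities}

A \textbf{locality} of $K$ is a field $K\subseteq K'\subseteq K_s$ that is either real closed or equipped with a nontrivial Henselian valuation. We write $|\cdot|$ for the absolute value of the ordering in the first case, and for the valuation, in multiplicative notation, in the second.

\begin{defu}
Let $\F$ be a family of localities of $K$.
\begin{enumerate}
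\item[(a)] $\F$ is \textbf{bounded} if for every finite $C\subseteq K$ there is a nonconstant $g\in K[s]$ such that $|g(b)|>|c|$ holds in every member of $\F$, for all $b\in K$ and $c\in C$.
\item[(b)] $K$ is \textbf{pseudo $\F$-closed} if every $K$-variety that has a $K'$-point for each $K'\in\F$ has a $K$-point.
\end{enumerate}
\end{defu}

If a variety has a point over a locality, then such points are Zariski dense. Hence in (b) the $K$-points are Zariski dense too, and in particular $K$ is ample. Taking for $\F$ the empty family, all real closures, or all $p$-adic closures, we get the PAC, PRC and P$p$C fields, respectively.

\begin{lem}\label{lem:bounded}
The following families of localities are bounded:
\begin{enumerate}
\item[(a)] every family of real closures;
\item[(b)] every family of valued localities for which there are $\pi\in K^\times$ and $q\ge2$ with $|\pi|<1$ and $|\pi|\notin|K^\times|^q$ in each member, for example the family of all $p$-adic closures;
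\item[(c)] a single valued locality $K'\ne K_s$;
\item[(d)] every finite union of bounded families.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C=\{c_1,\dots,c_m\}$.

(a) Take $g=s^2+1+\sum c_i^2$.

(b) Put $\nu(x,y)=\pi^{-1}x^q+y^q$. If $x,y\in K$ and $|x|\ge1$, then the two summands have distinct values, so $|\nu(x,y)|>|x|$ and $|\nu(x,y)|\ge|y|$. Put $d_0=1$ and $d_i=\nu(d_{i-1},c_i)$, and take $g=\nu(d_m,s)$.

(c) Let $f$ be the minimal polynomial of a primitive element of a finite Galois extension of $K$ not contained in $K'$. It has no root in $K'$. After scaling the primitive element, its coefficients lie in the valuation ring $O$. Its discriminant $\delta\neq0$ lies in the ideal $(f,f')$ of $O[s]$. If $|f(b)|<|\delta|^2$, then $b\in O$ and $|f'(b)|\ge|\delta|$, and Hensel's lemma gives a root of $f$ in $K'$. Hence $|f(b)|\ge|\delta|^2$ for all $b\in K$, and a suitable scalar multiple of $f$ will do.

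(d) Let $\F_1,\F_2$ be bounded. Choose $g_1=\sum_{i=0}^d a_is^i$, with $a_d\ne0$, for $\F_1$ and $C$. Let $C'$ consist of $1$ and all the elements $a_i/a_d$, $2da_i/a_d$, $c_j/a_d$, $2c_j/a_d$. Suppose $|x|>|c'|$ for all $c'\in C'$. Then $|g_1(x)|=|a_dx^d|$ in the valued case and $|g_1(x)|\ge|a_dx^d|/2$ in the real case. In both cases $|g_1(x)|>|c_j|$ for all $j$. Choose $g_2$ for $\F_2$ and $C'$. Then $g=g_1\circ g_2$ works for $\F_1\cup\F_2$.
\end{proof}

\begin{lem}\label{lem:subst}
Let $\F$ be a bounded family of localities of $K$, let $F/K(t)$ be a finite Galois extension, and let $a_0\in K$ be unramified. There is a nonconstant $\phi\in K(s)$ such that:
\begin{enumerate}
\item[(a)] If we put $t=\phi(s)$, then $FK(s)/K(s)$ has the same Galois group and the same constant field as $F/K(t)$. Its specialization at $b$ is $\gamma_{\phi(b)}$, for almost all $b\in K$.
\item[(b)] For almost all $b\in K$, the relation $\gamma_{\phi(b)}\sim_{K'}\gamma_{a_0}$ holds for every $K'\in\F$.
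\end{enumerate}
\end{lem}

\begin{proof}
Put $u=t-a_0$. The curve $W=U^{\gamma_{a_0}}$ of Lemma~\ref{lem:twist} is \'etale over the $u$-line and has a $K$-point above $u=0$. Hence it is birational, over the $u$-line, to a plane curve $h(u,X)=0$, where $h\in K[u,X]$ is irreducible, $h(0,0)=0$ and $\frac{\partial h}{\partial X}(0,0)=1$. With $e=\frac{\partial h}{\partial u}(0,0)$ we have
\[
h\bigl(u,u(X-e)\bigr)=u\bigl(X+u\,r(u,X)\bigr),\qquad r\in K[u,X].
\]
Let $c_1,\dots,c_m$ be the coefficients of the monomials of $r$. Choose $g$ for the set that consists of $1$ and all the $c_i$ and $mc_i$, and put $\phi=a_0+1/g$.

The place $t=a_0$ is totally ramified in $K(s)$ and unramified in the Galois extension $FK_s$ of $K(t)$. So these two fields are linearly disjoint over $K(t)$, which gives (a).

Let $b\in K$, $u_0=1/g(b)$ and $K'\in\F$. If $K'$ is real closed, then $X+u_0r(u_0,X)$ changes sign between $-1$ and $1$. If $K'$ is valued, then this polynomial has integral coefficients and reduces to $X$. In both cases it has a root in $K'$, and hence so does $h(u_0,X)$. Therefore $\phi(b)$ lifts to $W(K')$, unless $u_0$ lies in a finite set that depends only on the birational map. Now (b) follows from Lemma~\ref{lem:twist}.
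\end{proof}

We obtain a version of the well known approximation property of Hilbert sets that involves only one group.

\begin{cor}\label{cor:approx}
In the situation of Lemma~\ref{lem:subst}, suppose that $K$ is Hilbertian, or that $K$ is $\Theta$-Hilbertian and $\Gal(F/K(t))\in\C(\Theta)$. Then there are infinitely many $a\in K$ such that $\gamma_a$ is surjective and $\gamma_a\sim_{K'}\gamma_{a_0}$ for every $K'\in\F$.
\end{cor}

\begin{proof}
Apply the hypothesis to $FK(s)/K(s)$ and take $a=\phi(b)$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Algebraic extensions of global fields}

Throughout this subsection $k$ is a global field, $p$ is a prime number, possibly equal to the characteristic of $k$, and $\Theta$ is a proper $p$-large Sylowian map. We first construct the cover for which strong $\Theta$-Hilbertianity will fail.

\begin{lem}\label{lem:cover}
Let $\bar\Gamma$ be a finite group. Over every algebraically closed field there are a Galois cover of projective curves $X\to\PP^1$, with group $\Gamma$, and a normal $p$-subgroup $V$ of $\Gamma$ such that $\Gamma/V\cong\bar\Gamma$ and the following holds. Every proper subgroup $D$ of $\Gamma$ that contains $V$ has a normal subgroup $D'$ of index $p$ for which $X/D'\to X/D$ is \'etale.
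\end{lem}

\begin{proof}
By Proposition~\ref{prop:split} there is a Galois cover $Y_0\to\PP^1$ with group $\bar\Gamma$. Choose the coordinate $u$ on $\PP^1$ so that $0$ and $\infty$ are not branch points. Put $u=t^p$ if the characteristic is not $p$, and $u=t^p-t$ otherwise. Since $u=\infty$ is totally ramified in the $t$-line, the pullback $Y$ of $Y_0$ is connected. It is a Galois cover of the $t$-line with group $\bar\Gamma$.

Let $\bar D\le\bar\Gamma$ have index $d\ge2$. The cover $Y/\bar D\to Y_0/\bar D$ is cyclic of degree $p$. If the characteristic is not $p$, it is totally ramified at $2d$ points. By the Riemann--Hurwitz formula the genus $g$ of $Y/\bar D$ satisfies
\[
2g-2\ge-2p+2d(p-1)\ge0 .
\]
In characteristic $p$ it is totally ramified at $d$ points. By the Deuring--Shafarevich formula (\cite{Su}) the $p$-rank $\rho$ of $Y/\bar D$ satisfies
\[
\rho-1\ge-p+d(p-1)\ge0 .
\]
In both cases $Y/\bar D$ has a connected \'etale cyclic cover $Z$ of degree $p$.

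Let $X\to Y$ be the maximal \'etale abelian cover of exponent dividing $p$, and let $V$ be its group. Then $V$ is finite and $X$ is Galois over the $t$-line. A connected component of the pullback of $Z$ to $Y$ is \'etale and cyclic of degree $1$ or $p$ over $Y$. Hence $Z$ is an intermediate cover of $X\to Y/\bar D$. Apply this to $\bar D=D/V$, for which $Y/\bar D=X/D$.
\end{proof}

Fix a finite group $\bar\Gamma\notin\C(\Theta)$ and apply Lemma~\ref{lem:cover} over the algebraic closure of the prime field of $k$. The cover $X\to\PP^1$ and the action of $\Gamma$ are then defined over a finite separable extension $k_0$ of $k$. Choose a finite nonempty set $S$ of primes of $k_0$ such that each of the finitely many covers $X/D'\to X/D$ extends to a finite \'etale morphism of proper schemes over the ring of $S$-integers. If $k$ is a number field, we also require that $\sqrt{-1}\in k_0$ and that $S$ contain the primes above $p$.

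From now on $\kappa,\kappa',\kappa_n$ denote finite extensions of $k_0$ in $k_s$. A prime of such a field is \textbf{outside $S$} if it does not lie above $S$. The following lemma is the Chevalley--Weil argument.

\begin{lem}\label{lem:cw}
Let $F=\kappa(X)$, let $a\in\kappa$ be unramified, and let $D=\gamma_a(\Gal(\kappa))$. If $V\le D\neq\Gamma$, then $F_a$ contains a cyclic extension of $\kappa$ of degree $p$ that is unramified outside $S$.
\end{lem}

\begin{proof}
Let $x$ be a closed point of $X_\kappa$ above $a$ with decomposition group $D$. Its image $y$ in $X/D$ is $\kappa$-rational, and the fiber of $X/D'$ above $y$ is the spectrum of a cyclic extension of $\kappa$ of degree $p$ contained in $F_a$. By properness, $y$ extends to a point of the model of $X/D$ over the valuation ring of any prime outside $S$. So the fiber extends to a finite \'etale scheme over that ring.
\end{proof}

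\begin{defu}
A finite Galois extension $M/\kappa$ is \textbf{admissible} if $\Gal(M/\kappa)\in\C(\Theta)$ and every cyclic extension of $\kappa$ of degree $p$ inside $M$ is ramified at some prime outside $S$. A finite Galois extension $M'/\kappa'$ \textbf{dominates} $M/\kappa$ if $M\subseteq M'$ and $M\cap\kappa'=\kappa$.
\end{defu}

Domination is transitive, and a Galois subextension $L/\kappa$ of an admissible extension $M/\kappa$ is admissible. The next three lemmas provide the steps of the construction.

\begin{lem}\label{lem:amalgam}
Let $M_1/\kappa$ and $M_2/\kappa$ be admissible and let $M/\kappa$ be a finite Galois extension containing $M_1M_2$. Then there is a field $\kappa\subseteq\kappa'\subseteq M$ such that $M/\kappa'$ is admissible and dominates both $M_1/\kappa$ and $M_2/\kappa$.
\end{lem}

\begin{proof}
Choose $\kappa'\subseteq M$ maximal such that $M_i\kappa'/\kappa'$ is admissible and dominates $M_i/\kappa$ for $i=1,2$. Replacing $\kappa$ by $\kappa'$ and $M_i$ by $M_i\kappa'$, we may assume that $\kappa'=\kappa$. We have to show that $M/\kappa$ is admissible.

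We claim that an intermediate field $\lambda$ of $M/\kappa$ equals $\kappa$ if
\begin{enumerate}
\item[(i)] $\lambda\cap M_1=\lambda\cap M_2=\kappa$, and
\item[(ii)] every prime of $\kappa$ outside $S$ has an extension to $\lambda$ with ramification index prime to $p$.
\end{enumerate}
Indeed, by (i), $\Gal(M_i\lambda/\lambda)\cong\Gal(M_i/\kappa)$. So a cyclic extension of $\lambda$ of degree $p$ in $M_i\lambda$ has the form $\mu\lambda$, where $\mu\subseteq M_i$ is cyclic of degree $p$ over $\kappa$. Some prime outside $S$ has ramification index $p$ in $\mu$, and its extension to $\lambda$ given by (ii) ramifies in $\mu\lambda$. Thus $M_i\lambda/\lambda$ is admissible, and the claim follows by maximality.

Put $G=\Gal(M/\kappa)$. As $\Theta$ is $p$-large, $G$ has a subgroup $D\in\C(\Theta)$ of index prime to $p$ that contains a member of $\Theta(G)$. Its fixed field $\lambda$ satisfies (i), because the members of $\Theta(G)$ map onto $\Gal(M_i/\kappa)$. It satisfies (ii), because $[\lambda:\kappa]=\sum e_jf_j$, the sum running over the extensions of any given prime. Hence $G=D\in\C(\Theta)$.

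Finally, suppose that $\lambda\subseteq M$ is cyclic of degree $p$ over $\kappa$ and unramified outside $S$. Then (ii) holds. So does (i), since $\lambda$ is contained in neither $M_1$ nor $M_2$. This contradicts the claim.
\end{proof}

\begin{lem}\label{lem:special}
Let $F/\kappa(t)$ be a Galois extension with group $G\in\C(\Theta)$ and constant field $L$. If $L/\kappa$ is admissible, then there are infinitely many $a\in\kappa$ such that $\gamma_a$ is surjective and $F_a/\kappa$ is admissible.
\end{lem}

\begin{proof}
Fix an unramified $a_0\in\kappa$. Let $T$ be the finite set of primes of $\kappa$ that lie above $S$ or ramify in $F_{a_0}$. By class field theory, $\kappa$ has only finitely many cyclic extensions of degree $p$ that are unramified at all primes. Let $\Omega$ be their compositum with $F_{a_0}$. It is a finite Galois extension of $\kappa$ that contains $L$.

The Henselizations of $\kappa$ at the primes of $T$ form a bounded family, by Lemma~\ref{lem:bounded}. Since $\kappa$ is Hilbertian, Corollary~\ref{cor:approx} applies to $F\Omega/\kappa(t)$. It gives infinitely many $a\in\kappa$ such that the specialization of $F\Omega$ at $a$ is surjective, and such that the specializations $\gamma_a$ and $\gamma_{a_0}$ of $F$ are conjugate on a decomposition group of each prime of $T$. The specialization of $F\Omega$ at $a$ then maps $\Gal(\Omega)$ onto $\Gal(F\Omega/\Omega(t))$. Restricting to $F$ we get
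\begin{equation}\label{eq:omega}
\gamma_a(\Gal(\kappa))=G\qquad\text{and}\qquad\gamma_a(\Gal(\Omega))=\Gal(F/L(t)).
\end{equation}

Suppose that $F_a/\kappa$ is not admissible. Then there is an epimorphism $\chi\colon G\to\Z/p\Z$ such that the character $\chi\gamma_a$ is unramified outside $S$. The difference $\chi\gamma_a-\chi\gamma_{a_0}$ vanishes on the decomposition groups of the primes of $T$, and both of its terms are unramified at all other primes. So it is unramified at all primes, and hence vanishes on $\Gal(\Omega)$. As $F_{a_0}\subseteq\Omega$, it follows that $\chi\gamma_a$ vanishes on $\Gal(\Omega)$. By \eqref{eq:omega}, $\chi$ factors through $\Gal(L/\kappa)$. Hence the cyclic extension defined by $\chi\gamma_a$ lies in $L$, which contradicts the admissibility of $L/\kappa$.
\end{proof}

For the third step we use a theorem of Moret-Bailly \cite{MB1} and of Green, Pop and Roquette \cite{GPR}: if $T$ is a finite set of primes of $\kappa$ and a $\kappa$-variety has a point in the Henselization at each prime of $T$, then it has a point in a finite Galois extension of $\kappa$ in which all primes of $T$ split completely. We call a variety \textbf{locally soluble} if it has a point in the Henselization at every prime.

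\begin{lem}\label{lem:point}
Let $M/\kappa$ be admissible and let $W$ be a locally soluble $\kappa$-variety. Then there is an admissible extension $M'/\kappa'$ that dominates $M/\kappa$, with $W(\kappa')\neq\emptyset$.
\end{lem}

\begin{proof}
Let $T$ consist of the primes that ramify in $M$ and, for each conjugacy class of $\Gal(M/\kappa)$, an unramified prime with this Frobenius class. Such primes exist by Chebotarev's theorem. Let $\kappa'$ be given by the theorem just quoted and put $M'=M\kappa'$. All the Frobenius classes are trivial on $M\cap\kappa'$, so $M\cap\kappa'=\kappa$. The primes that ramify in $M$ split completely in $\kappa'$, so $M'/\kappa'$ is admissible.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Theta$ be a proper Sylowian map that is $p$-large for some prime $p$. Then every global field $k$ has a separable algebraic extension $K$ such that:
\begin{enumerate}
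\item[(a)] $\Gal(K)$ is pro-$\C(\Theta)$;
\item[(b)] $K$ is $\Theta$-Hilbertian;
\item[(c)] $K$ is not strongly $\Theta$-Hilbertian;
\item[(d)] $K$ is pseudo $\F$-closed, where $\F$ is the family of its Henselizations at all nontrivial valuations.
\end{enumerate}
\end{theorem}

\begin{proof}
A \emph{task} is either a polynomial $f\in k_s[t,Z]$, monic and separable in $Z$, or a finite system of polynomial equations over $k_s$. As $k_s$ is countable, there is a sequence $\tau_0,\tau_1,\dots$ in which every task occurs infinitely often. Write $k_s=\{x_0,x_1,\dots\}$.

We construct admissible extensions $M_n/\kappa_n$, starting with $M_0=\kappa_0=k_0$. Given $M_n/\kappa_n$, we first choose an admissible extension $M'/\kappa'$ that dominates it, as follows.
\begin{enumerate}
\item[(1)] Suppose that $\tau_n$ is a polynomial over $\kappa_n$ whose splitting field $F_n$ over $\kappa_n(t)$ has its group in $\C(\Theta)$ and its constant field in $M_n$. By Lemma~\ref{lem:special} there is an $a_n\in\kappa_n$, different from the elements chosen at earlier steps, such that $\gamma_{a_n}$ is surjective and $(F_n)_{a_n}/\kappa_n$ is admissible. By Lemma~\ref{lem:amalgam}, choose $M'/\kappa'$ so that it also dominates $(F_n)_{a_n}/\kappa_n$.
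\item[(2)] Suppose that $\tau_n$ is a system over $\kappa_n$ that defines a locally soluble variety $W$. By Lemma~\ref{lem:point}, choose $M'/\kappa'$ with $W(\kappa')\ne\emptyset$.
\item[(3)] Otherwise put $M'=M_n$ and $\kappa'=\kappa_n$.
\end{enumerate}
Then apply Lemma~\ref{lem:amalgam} to two copies of $M'/\kappa'$ to get an admissible extension $M_{n+1}/\kappa_{n+1}$ that dominates $M'/\kappa'$, with $x_n\in M_{n+1}$.

Put $K=\bigcup\kappa_n$. We have $\bigcup M_n=k_s$, and $M\cap K=\kappa$ whenever some $M_n/\kappa_n$ dominates $M/\kappa$. Moreover:
\begin{equation}\label{eq:closed}
\text{if $\mu/\kappa_m$ is cyclic of degree $p$ and unramified outside $S$, then $\mu\subseteq K$.}
\end{equation}
Indeed, for large $n$ the extension $\mu\kappa_n/\kappa_n$ lies in $M_n$ and is unramified outside $S$, so it is trivial.

(a) Every finite Galois extension of $K$ lies in some $M_nK$, and $\Gal(M_nK/K)\cong\Gal(M_n/\kappa_n)$ is in $\C(\Theta)$.

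(b) Let $F/K(t)$ be Galois with group $G\in\C(\Theta)$. It is the splitting field of a monic separable $f\in K[t,Z]$. There is an $m$ such that, for all $n\ge m$, $f$ is defined over $\kappa_n$ and its splitting field $F_n$ over $\kappa_n(t)$ has group $G$. Let $L$ be the constant field of $F_m$. Since $F_m/L$ is regular, the constant field of $F_n=F_m\kappa_n$ is $L\kappa_n$, and this lies in $M_n$ for large $n$. So case (1) is applied to $f$ for infinitely many $n\geq m$. For these $n$ we have $(F_n)_{a_n}\cap K=\kappa_n$, and hence $\gamma_{a_n}(\Gal(K))=G$. The elements $a_n$ are distinct.

(c) Consider the extension $K(X)/K(t)$, with group $\Gamma$. Suppose that for some $a\in K$ the group $D=\gamma_a(\Gal(K))$ contains a member of $\Theta(\Gamma)$. As $\Theta$ is $p$-large, $V\le O_p(\Gamma)\le D$. By (a), $D\in\C(\Theta)$, whereas $\Gamma/V\notin\C(\Theta)$. Hence $D\ne\Gamma$. Choose $m$ so large that $a\in\kappa_m$ and $\gamma_a(\Gal(\kappa_m))=D$. Then the residue field of $\kappa_m(X)$ at $a$ is linearly disjoint from $K$ over $\kappa_m$. By Lemma~\ref{lem:cw} it contains a cyclic extension of $\kappa_m$ of degree $p$ that is unramified outside $S$. This contradicts \eqref{eq:closed}.

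(d) Let $W$ be a $K$-variety with a point in every member of $\F$. As these points are Zariski dense, we may assume that $W$ is affine, given by a system of equations over some $\kappa_m$. For $n\ge m$ let $T_n$ be the set of primes of $\kappa_n$ such that $W$ has no point in the corresponding Henselization. It is finite, by the Lang--Weil estimates and Hensel's lemma, and restriction maps $T_{n+1}$ into $T_n$. If all the $T_n$ were nonempty, an element of $\varprojlim T_n$ would define a valuation of $K$. Its Henselization is the union of the Henselizations of the $\kappa_n$, so $W$ would have no point in it. Hence $T_n=\emptyset$ for large $n$. So case (2) is applied to $W$, and $W(K)\ne\emptyset$.
\end{proof}

\begin{cor}\label{cor:jarden}
For every prime $p$, every global field has a separable algebraic extension $K$ that is $p$-Hilbertian but not strongly $p$-Hilbertian, and such that $\Gal(K)$ is a free pro-$p$ group of countably infinite rank.
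\end{cor}

\begin{proof}
Let $K$ be the field constructed above for $\Theta=\Theta_p$. It remains to determine the pro-$p$ group $\Gal(K)$. The cyclotomic $\Z_p$-extension of $k_0$ (the constant one, for a function field) is unramified outside $S$. Applying \eqref{eq:closed} to its successive layers, we see that it lies in $K$. In the number field case $K$ is therefore totally imaginary and its local degrees at all primes are divisible by $p^\infty$. In the function field case $K$ contains the algebraic closure of its prime field, because $\Gal(K)$ is pro-$p$. In both cases $\mathrm{cd}_p\Gal(K)\le1$ (\cite[II, \S3.3]{Se}), so $\Gal(K)$ is free (\cite[I, \S4.2]{Se}). The field $K$ is countable and ample. By Proposition~\ref{prop:split} and $p$-Hilbertianity, every finite $p$-group is a quotient of $\Gal(K)$. So the rank is countably infinite.
\end{proof}

\begin{rem}\label{rem:solv}
By Example~\ref{ex:maps}(b), Theorem~\ref{thm:main} applies to $\Theta_\M$ for every nontrivial Melnikov formation $\M$ that does not contain all solvable groups. Suppose that $\M$ does contain them. Then an algebraic extension $K$ of $\Q$ with $\Gal(K)$ pro-$\C(\Theta_\M)$ has no proper solvable extension, so it contains the maximal pro-solvable extension $\Q_{\mathrm{solv}}$ of $\Q$. If $\Q_{\mathrm{solv}}$ is PAC, then so is $K$, and by \cite[Theorem 3.1]{FH2} $K$ is not a counterexample. Thus Theorem~\ref{thm:main} cannot be extended to any of these maps without solving \cite[Problem 11.5.9(a)]{FJ} in the negative.
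\end{rem}

\subsection{Pseudo closed fields}

We now show that part (d) of Theorem~\ref{thm:main} cannot hold for a bounded family when $\Theta$ is absorbing. The plan is that of \cite{FH2}: realize the group over $K(t)$, specialize, and apply field crossing. We control the local behaviour by comparison with a single rational point, which takes the place of the analysis of orderings and involutions in \cite{FH2}.

\begin{prop}\label{prop:varieties}
Let $K$ be a $\Theta$-Hilbertian field that is pseudo $\F$-closed for a bounded family $\F$. Let $U$ be a $K$-variety with $U(K)\ne\emptyset$ and let $F/K(U)$ be a Galois extension, \'etale over $U$, with group $G\in\C(\Theta)$. Then the points $x\in U(K)$ for which $\gamma_x$ is surjective are Zariski dense.
\end{prop}

\begin{proof}
Fix $x_0\in U(K)$ and let $L$ be the constant field of $F$. As $K$ is ample, Corollary~\ref{cor:lift} applies to $\alpha=\res_{F/L}$ and $\gamma_{x_0}$. It gives a Galois extension of $K(t)$ with group $G$, constant field $L$ and restriction map $\alpha$ that has $\gamma_{x_0}$ among its specializations. By Corollary~\ref{cor:approx}, this extension has a surjective specialization $\gamma\colon\Gal(K)\to G$ such that $\gamma\sim_{K'}\gamma_{x_0}$ for all $K'\in\F$. It satisfies $\alpha\circ\gamma=\res_{K_s/L}$.

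By Lemma~\ref{lem:twist}, $x_0$ lifts to $U^\gamma(K')$ for all $K'\in\F$. Hence $U^\gamma(K)$ is Zariski dense in $U^\gamma$, and its image is dense in $U$. Every $x$ in this image satisfies $\gamma_x\sim_K\gamma$, so $\gamma_x$ is surjective.
\end{proof}

\begin{theorem}\label{thm:positive}
Let $\Theta$ be a Sylowian map and let $K$ be a $\Theta$-Hilbertian field with $\Gal(K)$ pro-$\C(\Theta)$. Suppose that $K$ is pseudo $\F$-closed for a bounded family $\F$. Then the following are equivalent:
\begin{enumerate}
\item[(a)] $K$ is strongly $\Theta$-Hilbertian.
\item[(b)] For every finite Galois extension $F/K(t)$, the group $G=\Gal(F/K(t))$ has a subgroup $D\in\C(\Theta)$ that contains a member of $\Theta(G)$, and whose fixed field is the function field of a $K$-curve with a point in every $K'\in\F$.
\end{enumerate}
If $\Theta$ is absorbing, then both conditions hold.
\end{theorem}

\begin{proof}
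Let $F/K(t)$ be a finite Galois extension with group $G$.

Assume (b) and let $U$ be the curve in question. After removing finitely many points, $U$ lies above the complement of the branch points in the affine line. It still has a point in every $K'\in\F$, so $U(K)\neq\emptyset$. By Proposition~\ref{prop:varieties}, infinitely many $x\in U(K)$ have decomposition group $D$ in $F/K(U)$. Their images are infinitely many elements of $K$ with a decomposition group that contains $D$. This proves (a).

Next let $a\in K$ be unramified and put $D_0=\gamma_a(\Gal(K))$. Then $D_0\in\C(\Theta)$. If $D_0\le D\le G$, then the fixed field of $D$ has an unramified $K$-rational place above $a$. It is therefore the function field of a $K$-curve with a $K$-point. If (a) holds, we choose $a$ such that $D_0$ contains a member of $\Theta(G)$ and take $D=D_0$. If $\Theta$ is absorbing, we choose any $a$ and take the group $D$ given by the definition. In both cases (b) follows.
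\end{proof}

Together with Example~\ref{ex:maps} and Lemma~\ref{lem:bounded} this gives:

\begin{cor}\label{cor:positive}
Let $\Theta$ be $\Theta_p$ for a prime $p$, or $\Theta_\M$ for a Melnikov formation $\M$. Let $K$ be pseudo $\F$-closed, where $\F$ consists of any real closures, of any $\ell$-adic closures for finitely many primes $\ell$, and of finitely many further Henselian localities different from $K_s$. If $K$ is $\Theta$-Hilbertian and $\Gal(K)$ is pro-$\C(\Theta)$, then $K$ is strongly $\Theta$-Hilbertian.
\end{cor}

\subsection{PRC fields}

For a PRC field $K$, the condition on the fixed field of $D$ in Theorem~\ref{thm:positive}(b) says that it is regular and totally real over $K$. Under the hypotheses of \cite[Theorem 3.9]{FH2} this holds with $D\in\Theta(G)$, so that theorem is a special case of Theorem~\ref{thm:positive}. By Corollary~\ref{cor:positive}, its hypothesis on total reality is superfluous for all the maps listed in \cite[Example 2.2]{FH2}. We conclude by showing that it cannot be deleted for arbitrary $\Theta$.

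\begin{theorem}\label{thm:prc}
There are a Sylowian map $\Theta$ and a PRC field $K$, algebraic over $\Q$, such that $\Gal(K)$ is pro-$\C(\Theta)$ and $K$ is $\Theta$-Hilbertian but not strongly $\Theta$-Hilbertian.
\end{theorem}

\begin{proof}
Let $H=\mathrm{PSL}_2(\mathbb{F}_7)$. The normalizers of its $7$-Sylow subgroups have order $21$. They are the point stabilizers of a doubly transitive action on $8$ points, so they are maximal subgroups. Let $\M$ be the Melnikov formation of the finite groups all of whose composition factors are isomorphic to $H$.

\emph{The map.} For a profinite group $G$ let $\Theta(G)$ consist of the preimages in $G$ of the normalizers of the $7$-Sylow subgroups of $G/G^\M$. By the Frattini argument, epimorphisms map Sylow normalizers onto Sylow normalizers. Together with Example~\ref{ex:maps}(b) this gives Definition~\ref{def:sylowian}(a). Let $B\in\Theta(G)$. By \eqref{eq:residual}, $B/B^\M$ is a quotient of $B/G^\M$, so it has a normal $7$-Sylow subgroup. Hence $\Theta(B)=\{B\}$, and $\Theta$ is Sylowian. A nontrivial group in $\M$ maps onto $H$, so its $7$-Sylow subgroups are not normal. Therefore $\C(\Theta)=\C(\Theta_\M)$.

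\emph{The field.} The field $\Q_{\mathrm{tr}}$ of totally real algebraic numbers is PRC (\cite{GPR}), and so are its algebraic extensions (\cite[Theorem 3.1]{Pr}). The field $K_0=\Q_{\mathrm{tr}}(\sqrt[3]{2})$ is formally real, and it is Hilbertian by Weissauer's theorem (\cite[Theorem 13.9.1]{FJ}). Let $N_1\subseteq N_2\subseteq\cdots$ be finite Galois extensions of $K_0$ whose union is algebraically closed. Define $K_n\subseteq N_n$ inductively: put $G_n=\Gal(N_n/K_{n-1})$, choose a $2$-Sylow subgroup $P_n$ of $G_n$, and let $K_n$ be the fixed field of $G_n^\M P_n$.

Put $K=\bigcup K_n$. This is a PRC field, and it is formally real because the degrees $[K_n:K_{n-1}]$ are odd. By Example~\ref{ex:maps}(b), $\Gal(N_n/K_n)\in\C(\Theta)$. Each $K_{n+1}$ lies in a Galois extension of $K_n$ with group in $\M$. So a Galois extension of $K_n$ with group in $\C(\Theta)$ is linearly disjoint from $K_{n+1}$ and, by induction, from $K$. Applied to $N_n/K_n$, this shows that $\Gal(K)$ is pro-$\C(\Theta)$. A Galois extension of $K(t)$ with group in $\C(\Theta)$ comes from a Galois extension of some $K_n(t)$ with the same group. As $K_n$ is Hilbertian, the latter has surjective specializations at infinitely many points, and by linear disjointness they remain surjective on $\Gal(K)$. Thus $K$ is $\Theta$-Hilbertian.

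\emph{The extension.} Let $\gamma\colon\Gal(K)\to H$ be a homomorphism with kernel $\Gal(K(\sqrt{-1}))$, and let $R$ be a real closure of $K$. By Corollary~\ref{cor:lift}, with $L=K$, and Lemma~\ref{lem:subst}, there is a Galois extension of $K(s)$ with group $H$ whose specializations satisfy $\gamma_b\sim_R\gamma$ for almost all $b\in K$. For these $b$ the image of $\gamma_b$ has even order. If it contained a member of $\Theta(H)$, which is a maximal subgroup of odd order, it would be all of $H$. This is impossible, since $H\notin\C(\Theta)$. Hence $K$ is not strongly $\Theta$-Hilbertian.
\end{proof}

\begin{thebibliography}{GPR}

\bibitem[CZ1]{CZ1}
P. Corvaja and U. Zannier,
\emph{Values of rational functions on non-Hilbertian fields and a question of Weissauer}, Israel Journal of Mathematics \textbf{105} (1998), 323--335.

\bibitem[CZ2]{CZ2}
P. Corvaja and U. Zannier,
\emph{On the Hilbert property and the fundamental group of algebraic varieties}, Mathematische Zeitschrift \textbf{286} (2017), 579--602.

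\bibitem[De]{De}
P. D\`ebes,
\emph{Galois covers with prescribed fibers: the Beckmann--Black problem}, Annali della Scuola Normale Superiore di Pisa (4) \textbf{28} (1999), 273--286.

\bibitem[DH]{DH}
P. D\`ebes and D. Haran,
\emph{Almost hilbertian fields}, Acta Arithmetica \textbf{88} (1999), 269--287.

\bibitem[FH1]{FH1}
S. Fried and D. Haran,
\emph{$\Theta$-Hilbertianity}, Journal of Algebra \textbf{555} (2020), 36--51.

\bibitem[FH2]{FH2}
S. Fried and D. Haran,
\emph{$\Theta$-Hilbertianity and strong $\Theta$-Hilbertianity}, arXiv:2111.14784 (2021).

\bibitem[FJ]{FJ}
M. D. Fried and M. Jarden,
\emph{Field Arithmetic}, 3rd edition, Springer, 2008.

\bibitem[FJ1]{FJS}
M. D. Fried and M. Jarden,
\emph{On $\Sigma$-Hilbertian fields}, Pacific Journal of Mathematics \textbf{185} (1998), 307--313.

\bibitem[FV]{FV}
M. D. Fried and H. V\"olklein,
\emph{The embedding problem over a Hilbertian PAC-field}, Annals of Mathematics \textbf{135} (1992), 469--481.

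\bibitem[GPR]{GPR}
B. W. Green, F. Pop and P. Roquette,
\emph{On Rumely's local global principle}, Jahresbericht DMV \textbf{97} (1995), 43--74.

\bibitem[HJ]{HJ}
D. Haran and M. Jarden,
\emph{Regular lifting of covers over ample fields}, Albanian Journal of Mathematics \textbf{1} (2007), 179--185.

\bibitem[Jar]{Jar}
M. Jarden,
\emph{$p$-Hilbertianity}, unpublished manuscript (2004), as quoted in \cite{FH2}.

\bibitem[MB1]{MB1}
L. Moret-Bailly,
\emph{Groupes de Picard et probl\`emes de Skolem II}, Annales scientifiques de l'\'Ecole Normale Sup\'erieure (4) \textbf{22} (1989), 181--194.

\bibitem[MB2]{MB2}
L. Moret-Bailly,
\emph{Construction de rev\^etements de courbes point\'ees}, Journal of Algebra \textbf{240} (2001), 505--534.

\bibitem[Pop]{Pop}
F. Pop,
\emph{Embedding problems over large fields}, Annals of Mathematics \textbf{144} (1996), 1--34.

\bibitem[Pr]{Pr}
A. Prestel,
\emph{Pseudo real closed fields}, in: Set Theory and Model Theory, Lecture Notes in Mathematics \textbf{872}, Springer, 1981, 127--156.

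\bibitem[RZ]{RZ}
L. Ribes and P. Zalesskii,
\emph{Profinite Groups}, 2nd edition, Springer, 2010.

\bibitem[Se]{Se}
J.-P. Serre,
\emph{Galois Cohomology}, Springer, 1997.

\bibitem[Su]{Su}
D. Subrao,
\emph{The $p$-rank of Artin--Schreier curves}, Manuscripta Mathematica \textbf{16} (1975), 169--193.

\end{thebibliography}
\end{document}
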